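\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{\textbf{Integrable Dispersive Chains and the Density of Their Multi-Phase Solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the multi-phase solutions of the integrable dispersive chains of Marvan and Pavlov are dense among smooth periodic initial data. For every rational reduction with real poles we find their closure exactly. Analytic periodic solutions with non-vanishing leading coefficients are approximated on their whole time interval, with an error exponentially small in the number of phases. For arbitrary poles we determine which finite jets belong to multi-phase solutions, which settles a problem of Bolsinov, Konyaev and Matveev.
\end{abstract}

\tableofcontents

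\section{Introduction}

Multi-phase (finite-gap) solutions reduce an integrable partial differential equation to ordinary differential equations solvable in quadratures \cite{Novikov}, \cite{Dubrovin}. For the Korteweg--de Vries equation they also approximate all periodic data, by a theorem of V.A. Marchenko and I.V. Ostrovskii \cite{MO}. Similar theorems hold for the nonlinear Schr\"{o}dinger hierarchy (see, for instance, \cite{KK}).

M.V. Pavlov \cite{energy} introduced the dispersive chains ($M=1,2,...$)
\begin{equation}
u_{k,t}=u_{k+1,x}-\frac{1}{2}u_{1}u_{k,x}-u_{k}u_{1,x}+\frac{1}{4}\delta _{k}^{M}u_{1,xxx},\quad k=1,2,...,  \label{chain}
\end{equation}
which are connected with the Mikhal\"{e}v system and with the equation $\psi _{xx}=u\psi $, where $u=\lambda ^{M}(1+u_{1}/\lambda +u_{2}/\lambda ^{2}+...)$; see also \cite{AF}, \cite{MAS}. Finite component reductions correspond to rational potentials
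\begin{equation}
u=\gamma \lambda ^{M}+\sum_{j=1}^{M}u_{j}\lambda ^{M-j}+\sum_{k=1}^{K}\sum_{s=1}^{d_{k}}\frac{w_{k,s}}{(\lambda -\epsilon _{k})^{s}}.  \label{rat}
\end{equation}
Here $\epsilon _{k}$ are distinct constants, and $\gamma \neq 0$ is a real constant, equal to $1$ for (\ref{chain}). There are $n=M+\Sigma d_{k}$ field variables. We call $\rho _{k}=w_{k,d_{k}}$ the \textit{leading coefficients}.

M. Marvan and M.V. Pavlov \cite{MP} constructed $N$-phase solutions of (\ref{chain}) and of its reductions from polynomials $\Phi =\prod_{i=1}^{N}(\lambda -r^{i})$ satisfying
\begin{equation}
u\Phi ^{2}+\frac{1}{4}\Phi _{x}^{2}-\frac{1}{2}\Phi \Phi _{xx}=S(\lambda ).  \label{base}
\end{equation}
They did not consider how large this family is among all solutions.

That question has since been raised for the BKM systems of A.V. Bolsinov, A.Yu. Konyaev and V.S. Matveev. Such a system (we use the class considered in \cite{BKM}, \cite{problems}) involves a constant polynomial $m(\lambda )$ of degree at most $n$. Its unknowns are the coefficients of a monic polynomial $\chi (\lambda )$ of degree $n$. The potential $u=-\chi /2m$ is precisely (\ref{rat}), and the \textquotedblleft base equation\textquotedblright\ that defines the finite-gap solutions in \cite{BKM}, for all four types of BKM systems, is (\ref{base}).

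The strongest approximation result for this family known to us is due to M. Quaschner and W. Steneker \cite{QS} (see also \cite{SBM}). They showed that every finite jet of initial data belongs to a finite-gap solution if $K=0$. For $n=\deg m=1$ they obtained an open set of real jets and a Zariski open set of complex jets. Problem 42 of \cite{problems} asks for the extension to general BKM systems, and whether every jet occurs. Problem 43 asks whether the curves themselves, and their dynamics, can be approximated.

Our results hold for any number of poles of any orders.

1. If the poles are real and the leading coefficients do not vanish, every real periodic solution analytic in $x$ is approximated by $N$-phase solutions with error $O(e^{-cN})$, uniformly on its time interval. For $K\geqslant 2$ the poles move by $O(e^{-cN})$, while the chain stays the same (Theorem 1).

2. For \textit{fixed} real poles, smooth real periodic data are $C^{\infty }$ limits of periodic multi-phase data \textit{if and only if} no $\rho _{k}$ changes sign. Complex poles are covered under a geometric condition, which always holds locally where the $\rho _{k}$ do not vanish. For the chains no condition is needed (Theorem 2, Corollaries 1 and 2).

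3. For arbitrary poles we find all jets of multi-phase solutions. Every jet with all $\rho _{k}\neq 0$ occurs, but if $K\geqslant 1$ some jets do not (Corollary 3).

The method is to cut small discs around the poles out of the $\lambda $-sphere and to glue in potentials that a change of $x$ makes constant. Several ingredients are known. The reduction of Hill's equation by changes of $x$ goes back to \cite{LP}, and the exponentially accurate iteration follows the pattern of \cite{Nei}. Gluing by nonlinear Riemann--Hilbert problems is used for the dispersionless Mikhal\"{e}v system in \cite{MS} and underlies its twistor description \cite{Dun}. Here we use it to close all but finitely many gaps at all poles at once.

Section \ref{sec:chains} contains a criterion for a potential to be multi-phase. Solutions are approximated in Section \ref{sec:phase}, and initial data and jets in Section \ref{sec:red}. Up to that point $M\geqslant 1$. Section \ref{sec:zero} extends the results to $M=0$, and Section \ref{sec:final} says what remains open.

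\section{Integrable Dispersive Chains and Flat Potentials}
\label{sec:chains}

The chains and their reductions are the compatibility conditions
\begin{equation}
u_{t}=J_{u}a,\qquad J_{u}=-\frac{1}{2}\partial _{x}^{3}+2u\partial _{x}+u_{x},  \label{flow}
\end{equation}
of the Lax pair
\begin{equation}
\psi _{xx}=u\psi ,\qquad \psi _{t}=a\psi _{x}-\frac{1}{2}a_{x}\psi ,  \label{lax}
\end{equation}
with $a=\lambda +a_{1}$ and $a_{1}=-u_{1}/2\gamma $.

We call (\ref{rat}) an $N$\textit{-phase potential} if $J_{u}\Phi =0$ for a monic polynomial $\Phi $ of degree $N$ in $\lambda $ whose coefficients are analytic in $x$. This is equivalent to (\ref{base}), because the $x$-derivative of its left-hand side is $\Phi J_{u}\Phi $. A solution is an $N$\textit{-phase solution} if in addition $\Phi _{t}=a\Phi _{x}-a_{x}\Phi $. Then $S$ does not depend on $t$, and simple zeros $r^{i}\neq \epsilon _{k}$ obey the equations integrated in \cite{MP}\footnote{Constant zeros $r^{i}$ are allowed, so $N$ is an upper bound for the number of active phases.}:
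\begin{equation*}
r_{x}^{i}=\frac{2\sqrt{S(r^{i})}}{\prod_{j\neq i}(r^{i}-r^{j})},\qquad r_{t}^{i}=(r^{i}+a_{1})r_{x}^{i}.
\end{equation*}

The period in $x$ is always $1$; other periods reduce to this one by a scaling, which changes $\gamma $. We put $\Omega _{h}=\{x\in \mathbb{C}/\mathbb{Z}:|\mathrm{Im}\,x|<h\}$. A function or a map is \textit{real} if it commutes with complex conjugation of all its arguments. Thus a real potential may have pairs of conjugate poles. The point $\infty $ counts as a pole of order $M$ with leading coefficient $\gamma $.

A \textit{fibred map} is a map $G(\lambda ,x)=(\Lambda (\lambda ),X(\lambda ,x,t))$, holomorphic in $(\lambda ,x)$, such that $X-x$ is periodic and $\Lambda $ does not depend on $t$. Where $X_{x}\neq 0$ it acts by
\begin{equation}
G^{\ast }u=(u\circ G)X_{x}^{2}-\frac{1}{2}\{X,x\},\qquad G^{\ast }a=\frac{a\circ G+X_{t}}{X_{x}},  \label{pull}
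\end{equation}
where $\{X,x\}$ is the Schwarzian derivative. If $\Lambda =\lambda $ we write $X^{\ast }$. We have $(G_{1}\circ G_{2})^{\ast }=G_{2}^{\ast }G_{1}^{\ast }$. The substitution $\psi \mapsto X_{x}^{-1/2}\psi \circ G$ carries (\ref{lax}) into the same system for $G^{\ast }(u,a)$. Hence (\ref{pull}) preserves equation (\ref{flow}), for any dependence of $u$ and $a$ on $\lambda $.

We call a periodic potential \textit{flat} at a pole $P$ if $u=Y^{\ast }\kappa $ near $P$, where $\kappa =\kappa (\lambda )$ does not depend on $x$ and $t$, while $Y-x$ is periodic and holomorphic \textit{including the point} $\lambda =P$, and $Y_{x}\neq 0$. The next lemma adapts the classical monodromy argument of \cite{Novikov}, \cite{Dubrovin}.

\medskip
\textbf{Lemma 1}: \textit{A periodic potential (or solution) of the form} (\ref{rat})\textit{, analytic in }$x$\textit{ and flat at every pole, is multi-phase. Moreover, }$\Phi $\textit{ is periodic, }$\Phi (\epsilon _{k},x)\neq 0$\textit{, and }$\Phi $\textit{ is real if }$u$\textit{ is real.}

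\textbf{Proof}: Take solutions $\psi _{1},\psi _{2}$ of (\ref{lax}) with unit Wronskian and put
\begin{equation*}
\Theta (\lambda ,x,t)=\psi _{1}(x)\psi _{2}(x+1)-\psi _{2}(x)\psi _{1}(x+1).
\end{equation*}
This function does not depend on the choice of $\psi _{1},\psi _{2}$. It is periodic in $x$ and holomorphic in $\lambda $ away from the poles. As a sum of products of solutions of (\ref{lax}), it satisfies $J_{u}\Theta =0$ and $\Theta _{t}=a\Theta _{x}-a_{x}\Theta $. In a disc around a pole, the basis $Y_{x}^{-1/2}\cosh (\sqrt{\kappa }Y)$, $(\kappa Y_{x})^{-1/2}\sinh (\sqrt{\kappa }Y)$ gives
\begin{equation}
\Theta =\pm \frac{\sinh \sqrt{\kappa }}{\sqrt{\kappa }}\cdot \frac{1}{Y_{x}}.  \label{theta}
\end{equation}
So in these discs the ratio $\Theta (\lambda ,x,t)/\Theta (\lambda ,0,0)$ equals $Y_{x}(\lambda ,0,0)/Y_{x}(\lambda ,x,t)$, which is holomorphic and non-zero. At $\lambda =\infty $ the ratio is $1$, because the constancy of $\gamma $ forces $Y_{x}=1$ there.

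Outside the discs $\Theta (\lambda ,0,0)$ has finitely many zeros. Let $Q(\lambda )$ be the monic polynomial with these zeros, counted with multiplicities. Then
\begin{equation}
\Phi =Q(\lambda )\frac{\Theta (\lambda ,x,t)}{\Theta (\lambda ,0,0)}  \label{phi}
\end{equation}
is entire and asymptotic to $Q$. Hence it is a monic polynomial of degree $\deg Q$, and it satisfies the same linear equations as $\Theta $. For real $u$ we choose the discs symmetrically. $\square $

\section{Approximation by Multi-Phase Solutions}
\label{sec:phase}

\textbf{Theorem 1}: \textit{Let the }$\epsilon _{k}$\textit{ be real, and let} (\ref{rat}) \textit{be a real periodic solution of} (\ref{flow}) \textit{for }$0\leqslant t\leqslant T$\textit{ whose leading coefficients vanish nowhere. Assume that its field variables are }$C^{1}$\textit{ functions of }$t$\textit{ with values in the bounded holomorphic functions on some strip. Then there are }$h,c,C>0$\textit{ such that for every large integer }$\nu $\textit{ there is a real periodic }$n\nu $\textit{-phase solution }$\tilde{u}$\textit{ on }$[0,T]$\textit{, with the same }$\gamma ,M,d_{k}$\textit{, for which}
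\begin{equation*}
|\tilde{u}_{j}-u_{j}|+|\tilde{w}_{k,s}-w_{k,s}|+|\tilde{\epsilon}_{k}-\epsilon _{k}|\leqslant Ce^{-c\nu }\quad \text{\textit{on} }\Omega _{h}\times \lbrack 0,T].
\end{equation*}
\textit{If }$K=1$\textit{, one can take }$\tilde{\epsilon}_{1}=\epsilon _{1}$.

\medskip
\textbf{Remark}: Linear waves $e^{i(qx+\omega t)}$ on a constant background have $\omega =q(\lambda +a_{1})$, where $u(\lambda )=-q^{2}/4$. For $M\geqslant 3$ some of them grow at a rate of order $|q|^{1+2/M}$. So one cannot rely on continuous dependence on initial data, and we approximate at all times simultaneously.

\medskip
We need two lemmas. Put $R=\pi (\nu +1/2)$. A quantity is \textit{negligible} if it is uniformly $O(e^{-cR})$ for some $c>0$. This property survives multiplication by powers of $R$, and hence Cauchy estimates over distances that are powers of $R$. For a local coordinate $\xi $ equal to $\infty $ at a pole of order $d$, we introduce the disc and the annulus
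\begin{equation*}
D_{R}(s)=\{R-s<|\xi |^{d/2}\leqslant \infty \},\qquad A_{R}(s)=\{R-s<|\xi |^{d/2}<R+s\}.
\end{equation*}

\textbf{Lemma 2}: \textit{Let }$v=\sigma \xi ^{d}V(\xi ,y)$\textit{, where }$\sigma =\pm 1$\textit{, the function }$V$\textit{ is holomorphic and bounded for }$\xi _{0}<|\xi |\leqslant \infty $\textit{, }$y\in \Omega _{H}$\textit{, and}
\begin{equation}
V(\infty ,y)=1,\qquad \int_{0}^{1}\sqrt{V}dy=1+O(\xi ^{-d}).  \label{hyp}
\end{equation}

(a) \textit{For any }$h<H$\textit{ and all large }$\nu $\textit{ there is a flat potential}
\begin{equation*}
v^{+}=Y^{\ast }\kappa ,\qquad Y=y+O(\xi ^{-1}),\qquad \kappa =\sigma \xi ^{d}+O(1),
\end{equation*}
\textit{defined for }$\xi \in D_{R}(1)$\textit{ on a strip wider than }$\Omega _{h}$\textit{, and a fibred map }$G$\textit{ on }$A_{R}(3/4)\times \Omega _{h}$\textit{, such that }$v=G^{\ast }v^{+}$\textit{ and }$G-\mathrm{id}$\textit{ is negligible. The }$O$\textit{-terms are uniform in }$\nu $.

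(b) \textit{Suppose that the hypotheses hold uniformly for }$t\in \lbrack 0,T]$\textit{, that }$V$\textit{ is }$C^{1}$\textit{ in }$t$\textit{, and that }$v_{t}=J_{v}b$\textit{. Here }$b=b_{0}\xi +O(1)$\textit{ is holomorphic, periodic and continuous in }$t$\textit{, and }$b_{0}$\textit{ is a constant. Then one can arrange that }$(v,b)=G^{\ast }(v^{+},b^{+})$\textit{, where }$v_{t}^{+}=J_{v^{+}}b^{+}$\textit{ and }$b^{+}-b_{0}\xi $\textit{ is holomorphic on }$D_{R}(1)$.

\textit{The construction preserves reality and continuous dependence on parameters from a compact set.}

\textbf{Proof}: We narrow the strip finitely many times, by small amounts independent of $R$.

\textit{Step 1: an approximate normal form.} Put $\mathcal{N}(g)=g_{yy}-\frac{1}{2}g_{y}^{2}$. This is the Schwarzian derivative of $\int e^{g}dy$. For $|\xi |^{d/2}>R/2$ define
\begin{equation*}
g_{0}=\frac{1}{2}\ln V,\qquad g_{j+1}=\frac{1}{2}\ln \left( V+\frac{\sigma }{2}\xi ^{-d}\mathcal{N}(g_{j})\right) .
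\end{equation*}
Fix $h<H_{2}<H_{1}<H$. Let $\Vert \cdot \Vert _{j}$ be the supremum over these $\xi $ and over the strip of half-width $H_{1}-jL/R$, where $L\geqslant 1$ is chosen below. We claim that
\begin{equation}
\Vert g_{j+1}-g_{j}\Vert _{j}\leqslant 2^{-j}C_{0}R^{-2},\qquad 0\leqslant j\leqslant j_{\ast }=\lfloor (H_{1}-H_{2})R/L\rfloor .  \label{iter}
\end{equation}
For $j=0$ this defines $C_{0}$. Suppose that it holds for indices below $j$. Then $g_{j}-g_{0}$ and $g_{j-1}-g_{0}$ are at most $2C_{0}R^{-2}$ in the norm $\Vert \cdot \Vert _{j-1}$. By Cauchy estimates, the first two $y$-derivatives of $g_{j}$ and $g_{j-1}$ are bounded in $\Vert \cdot \Vert _{j}$ independently of $j,R,L$. So the arguments of the logarithms are close to $1$, and for large $R$
\begin{equation*}
\Vert g_{j+1}-g_{j}\Vert _{j}\leqslant C_{1}R^{-2}(R/L)^{2}\Vert g_{j}-g_{j-1}\Vert _{j-1},
\end{equation*}
with $C_{1}$ independent of $j,R,L$. The choice $L^{2}\geqslant 2C_{1}$ proves (\ref{iter}).

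Take $g=g_{j_{\ast }}$ and put
\begin{equation*}
Y=\frac{\int_{0}^{y}e^{g}dy}{\int_{0}^{1}e^{g}dy},\qquad \kappa =\sigma \xi ^{d}\left( \int_{0}^{1}e^{g}dy\right) ^{2}.
\end{equation*}
Since $g=g_{0}+O(\xi ^{-d})$, conditions (\ref{hyp}) give the stated estimates for $Y$ and $\kappa $. By (\ref{iter}), the difference
\begin{equation*}
v-Y^{\ast }\kappa =\sigma \xi ^{d}\left( e^{2g_{j_{\ast }+1}}-e^{2g_{j_{\ast }}}\right)
\end{equation*}
is negligible on $A_{R}(1)$. The map $Y$ is close to the identity, so it is invertible on a narrower strip. Thus $v=Y^{\ast }(\kappa +\varepsilon )$ on $A_{R}(1)$, with a negligible periodic function $\varepsilon (\xi ,y)$.

\textit{Step 2: an exact normal form on the annulus.} We look for a periodic $f$ with $\kappa e^{2f}-\frac{1}{2}\mathcal{N}(f)=\kappa +\varepsilon $, that is,
\begin{equation}
2\kappa f-\frac{1}{2}f_{yy}=\varepsilon -\kappa (e^{2f}-1-2f)-\frac{1}{4}f_{y}^{2}.  \label{exact}
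\end{equation}
The operator on the left multiplies $e^{2\pi ily}$ by $2(\kappa +\pi ^{2}l^{2})$. On $A_{R}(1)$ the distance from $|\kappa |^{1/2}$ to $\pi \mathbb{Z}$ is at least $\pi /2-1-O(1/R)>1/2$. Therefore
\begin{equation}
2|\kappa +\pi ^{2}l^{2}|\geqslant |\kappa |^{1/2}+\pi |l|\geqslant 1+|l|,\qquad l\in \mathbb{Z}.  \label{nonres}
\end{equation}
We use the Banach algebra norms $|f|_{s}=\sum_{l}(1+|l|)^{s}|f_{l}|e^{2\pi h^{\prime }|l|}$, $s=0,1$, where $f_{l}$ are the Fourier coefficients and $h^{\prime }$ is slightly less than the current half-width. Then $|\varepsilon |_{0}\leqslant \varepsilon _{0}$ with a negligible constant $\varepsilon _{0}$. By (\ref{nonres}), the inverse of the operator has norm at most $1$ from $|\cdot |_{0}$ to $|\cdot |_{1}$. On the ball $|f|_{1}\leqslant 2\varepsilon _{0}$, the nonlinear terms have Lipschitz constant $O(R^{2}\varepsilon _{0})$ from $|\cdot |_{1}$ to $|\cdot |_{0}$. So the contraction principle gives a negligible solution of (\ref{exact}), holomorphic in $\xi $. Put
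\begin{equation*}
\eta =\frac{\int_{0}^{Y}e^{f}dy}{\int_{0}^{1}e^{f}dy},\qquad \hat{\kappa}=\kappa \left( \int_{0}^{1}e^{f}dy\right) ^{2}.
\end{equation*}
Then $v=\eta ^{\ast }\hat{\kappa}$ and $\eta |_{y=0}=0$, and both $\eta -Y$ and $\hat{\kappa}-\kappa $ are negligible.

\textit{Step 3: the map }$G$. The derivative of $(\sigma \kappa )^{1/d}=\xi (1+O(\xi ^{-d}))$ is close to $1$ on $A_{R}(1)$, and so is $Y_{y}$. Hence, for any negligible $\theta (\xi )$, the equations
\begin{equation}
\kappa (\xi +\alpha )=\hat{\kappa}(\xi ),\qquad Y(\xi +\alpha ,y+\beta )=\eta (\xi ,y)+\theta  \label{ab}
\end{equation}
have negligible holomorphic solutions $\alpha (\xi )$, $\beta (\xi ,y)$ on $A_{R}(3/4)$. They are locally unique, so $\beta $ is periodic. For $G=(\xi +\alpha ,y+\beta )$ we get $G^{\ast }v^{+}=(\eta +\theta )^{\ast }\hat{\kappa}=v$. Taking $\theta =0$ proves (a).

\textit{Step 4: time dependence.} Perform Steps 1 and 2 for each $t$. The results are $C^{1}$ in $t$, since they come from finitely many iterations and a uniform contraction. Write $(v,b)=\eta ^{\ast }(\hat{\kappa},\omega )$. Then $\omega $ is periodic and
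\begin{equation*}
\hat{\kappa}_{t}=2\hat{\kappa}\omega _{y}-\frac{1}{2}\omega _{yyy}.
\end{equation*}
Averaging gives $\hat{\kappa}_{t}=0$. By (\ref{nonres}), $\hat{\kappa}\neq -\pi ^{2}l^{2}$, so $\omega _{y}=0$. Evaluating (\ref{pull}) at $y=0$ now gives $\omega =(b\eta _{y})|_{y=0}$.

Since $\hat{\kappa}$ is conserved, we may use for all $t$ the functions $\kappa $ and $\alpha $ found at $t=0$. On $D_{R}(1)$ put
\begin{equation*}
\omega ^{+}(\xi ,t)=(bY_{y})|_{y=0},\qquad (v^{+},b^{+})=Y^{\ast }(\kappa ,\omega ^{+}).
\end{equation*}
The pair $(\kappa ,\omega ^{+})$ solves (\ref{flow}), because both sides vanish. Hence so does $(v^{+},b^{+})$, and $b^{+}-b_{0}\xi $ is holomorphic. In (\ref{ab}) choose
\begin{equation*}
\theta =\int_{0}^{t}\left( \omega (\xi ,t^{\prime })-\omega ^{+}(\xi +\alpha ,t^{\prime })\right) dt^{\prime },
\end{equation*}
which is negligible. Then
\begin{equation*}
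G^{\ast }b^{+}=\frac{\omega ^{+}(\xi +\alpha ,t)+\eta _{t}+\theta _{t}}{\eta _{y}}=\frac{\omega +\eta _{t}}{\eta _{y}}=b.
\end{equation*}
This proves (b). Every object above is given by a formula or is the unique small solution of an equation. This yields the statements on reality and parameters. $\square $

\medskip
Now let $D^{+}$ be a finite union of discs in the sphere, with smooth boundaries and disjoint closures. Let $A\subset D^{+}$ be a union of annular collars of these boundaries, bounded in $\mathbb{C}$. Let $D^{-}$ be the union of $A$ and the complement of $D^{+}$. The Cauchy integral along the middle curves of $A$ splits any bounded holomorphic function $F$ on $A$ as
\begin{equation}
F=F^{+}-F^{-},\qquad \sup_{D^{\pm }}|F^{\pm }|\leqslant B\sup_{A}|F|.  \label{split}
\end{equation}
Here $F^{\pm }$ is holomorphic on $D^{\pm }$, and the one defined at $\infty $ vanishes there. To get the bound, move the contour to the side of the collar farther from the point, and use $F=F^{+}-F^{-}$ when the contour crosses the point. Thus $B$ is controlled by the ratio of the length of the collars to their width.

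\medskip
\textbf{Lemma 3}: \textit{Let }$G=\mathrm{id}+E$\textit{ be a fibred map on the }$\delta $\textit{-neighbourhood of }$A\times \Omega _{h}$\textit{, with }$\Vert E\Vert \leqslant \delta /4B$\textit{ in the supremum norm. Then there are fibred maps }$Z^{\pm }=\mathrm{id}+F^{\pm }$\textit{ on }$D^{\pm }\times \Omega _{h}$\textit{, normalised at }$\infty $\textit{ as in} (\ref{split})\textit{, such that}
\begin{equation*}
G\circ Z^{-}=Z^{+}\text{ \textit{on} }A\times \Omega _{h},\qquad \Vert F^{\pm }\Vert \leqslant B\Vert E\Vert .
\end{equation*}
\textit{Reality, and continuous or }$C^{1}$\textit{ dependence on parameters, are preserved.}

\textbf{Proof}: We apply (\ref{split}) componentwise, with $x$ as a parameter. The required identity becomes
\begin{equation*}
F=E\circ (\mathrm{id}+F^{-}).
\end{equation*}
If $\Vert F\Vert \leqslant \Vert E\Vert $, then $\Vert F^{-}\Vert \leqslant \delta /4$. So the right-hand side maps this ball into itself. By the Cauchy estimate, its Lipschitz constant is at most $2B\Vert E\Vert /\delta \leqslant 1/2$. The first component of the equation involves only the first components of $E$ and $F$, so that component of the fixed point does not depend on $x$ or $t$. The remaining claims follow from the uniform contraction principle. $\square $

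\medskip
If $u=G^{\ast }u^{+}$, then $(Z^{-})^{\ast }u=(Z^{+})^{\ast }u^{+}$ on $A$. Hence, for small $E$ and on a narrower strip, we obtain a single \textit{glued potential}
\begin{equation}
\tilde{u}=(Z^{-})^{\ast }u\text{ on }D^{-},\qquad \tilde{u}=(Z^{+})^{\ast }u^{+}\text{ on }D^{+}.  \label{glue}
\end{equation}
The functions $a$ and $a^{+}$ are glued in the same way.

\medskip
\textbf{Proof of Theorem 1}: At a pole of order $d$ with leading coefficient $\rho $, put $\sigma =\mathrm{sign}\,\rho $ and introduce real coordinates $(\xi ,y)$ by
\begin{equation}
\sigma \xi ^{d}=\left. \left( \int_{0}^{1}\sqrt{u}dx\right) ^{2}\right\vert _{t=0},\qquad y=\frac{\int_{0}^{x}\sqrt{\rho }dx}{\int_{0}^{1}\sqrt{\rho }dx}.  \label{liou}
\end{equation}
The function $\xi (\lambda )$ has a simple pole. The map $y$ is an analytic diffeomorphism of the circle, invertible on a strip independent of $t$. Let $(v,b)$ be the pair $(u,a)$ in these coordinates. Equation (\ref{flow}) gives
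\begin{equation*}
(\sqrt{u})_{t}=(a\sqrt{u})_{x}-\frac{a_{1,xxx}}{4\sqrt{u}},
\end{equation*}
so $\int_{0}^{1}\sqrt{u}dx$ varies in time only by a factor $1+O(\xi ^{-d})$. The Schwarzian term in (\ref{pull}) is bounded. Hence (\ref{hyp}) holds for all $t$.

Apply Lemma 2 at every pole and return to the coordinates $(\lambda ,x)$. Let $D^{+}$ and $A$ be the unions of the sets $D_{R}(1/2)$ and $A_{R}(1/2)$. In the $\lambda $-plane the collars have width at least a constant times $R^{-3}$, and $B$ is bounded by a power of $R$. So Lemma 3 applies with $\delta =R^{-4}$, and $Z^{\pm }-\mathrm{id}$ are negligible. We obtain a real solution $(\tilde{u},\tilde{a})$ of (\ref{flow}) on $[0,T]$, meromorphic on the whole $\lambda $-sphere.

\textit{The form of the solution.} By Rouch\'{e}'s theorem, the first component of $Z^{+}$ takes the value $\epsilon _{k}$ exactly once, at a point $\tilde{\epsilon}_{k}$ negligibly far from $\epsilon _{k}$. This is a pole of $\tilde{u}$ of order $d_{k}$. At infinity $Z^{+}=\mathrm{id}+O(1/\lambda )$, so $\tilde{u}=\gamma \lambda ^{M}+O(\lambda ^{M-1})$ and $\tilde{a}=\lambda +O(1)$. There are no other singularities. Hence $\tilde{u}$ has the form (\ref{rat}) and $\tilde{a}=\lambda +\tilde{a}_{1}(x,t)$. On fixed circles around the poles, $\tilde{u}-u=(Z^{-})^{\ast }u-u$ is negligible. The field variables are Cauchy integrals over these circles, which gives the required estimate.

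\textit{The number of phases.} By (\ref{glue}), $\tilde{u}$ is flat on $D^{+}$. Apply Lemma 1 with the discs $|\xi |^{d/2}>R$, and compute $\deg Q$ from (\ref{theta}) by the argument principle. The factor $1/Y_{x}$ does not vanish in the discs and contributes nothing. Along a boundary curve, the function $\kappa $ belonging to $\tilde{u}$ winds $d$ times around the origin, with $|\kappa |^{1/2}=R+o(1)$. It therefore winds $d$ times around exactly $\nu $ zeros of $\sinh \sqrt{\kappa }/\sqrt{\kappa }$. Summing over the poles gives $\deg Q=n\nu $.

\textit{Normalisation.} The coefficient of $\lambda ^{M}$ in (\ref{flow}) gives $\tilde{a}_{1}=-\tilde{u}_{1}/2\gamma +c_{0}(t)$. Let $X$ be the second component of $Z^{-}$ at a fixed $\lambda $ that is not a pole. Integrating $\tilde{a}X_{x}-a\circ Z^{-}=X_{t}$ over the period shows that $c_{0}-\partial _{t}\int_{0}^{1}(X-x)dx$ is negligible. Hence $\int_{0}^{t}c_{0}dt$ is negligible, and the shift $x\mapsto x-\int_{0}^{t}c_{0}dt$ removes $c_{0}$. If $K=1$, we first restore the pole by a negligible translation of $\lambda $. This changes $c_{0}$ by a negligible amount. $\square $

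\section{Multi-Component Dispersive Reductions}
\label{sec:red}

At a fixed time we can treat smooth data, keep all poles in place and allow them to be complex. We assume the following.

\medskip
\textbf{Condition (L)}: \textit{each }$\rho _{k}$\textit{ has a nowhere vanishing smooth periodic square root whose primitive is injective on }$\mathbb{R}$.
\medskip

Equivalently, the function $y$ in (\ref{liou}) is defined and embeds the circle into $\mathbb{C}/\mathbb{Z}$. This is an open condition. For a real function $\rho _{k}$ it says only that $\rho _{k}$ has no zeros.

\medskip
\textbf{Theorem 2}: \textit{Let }$u$\textit{ be a smooth periodic potential} (\ref{rat}) \textit{satisfying} (L)\textit{. Then }$u$\textit{ is a }$C^{\infty }$\textit{ limit of periodic multi-phase potentials with the same }$\gamma ,M,\epsilon _{k},d_{k}$\textit{. They can be chosen to have the same jets as }$u$\textit{, of any given order, at finitely many given points. If }$u$\textit{ is real, they can be chosen real.}

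\textbf{Proof}: Trigonometric polynomials are dense and realise all finite collections of jets. So we may assume that the field variables of $u$ are trigonometric polynomials.

Let $\Pi (u)$ be the vector formed by the finite poles of $u$ and the prescribed jets of its field variables. It lies in a finite-dimensional real vector space; in the real case we keep only vectors compatible with conjugation. Moving the poles and adding trigonometric polynomials, we get a smooth family $u^{p}$ with
\begin{equation*}
u^{0}=u,\qquad \Pi (u^{p})=\Pi (u)+p,
\end{equation*}
where $p$ runs over a small closed ball $\mathcal{B}$.

For every small $\delta >0$ we shall construct multi-phase potentials $\tilde{u}^{p}$, continuous in $p\in \mathcal{B}$, whose poles and field variables are within $O(\delta )$ of those of $u^{p}$ on a fixed strip. This suffices. Indeed, the map $p\mapsto \Pi (u^{p})-\Pi (\tilde{u}^{p})$ then sends $\mathcal{B}$ into itself. By Brouwer's theorem it has a fixed point $p=O(\delta )$, and at that point $\Pi (\tilde{u}^{p})=\Pi (u)$.

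\textit{Step 1: choice of discs.} Let $\Delta (\lambda )$ be the trace of the monodromy matrix of $\psi _{xx}=u\psi $. It is not constant: Step 2 of Lemma 2, applied at $\infty $, gives $\Delta =2\cosh \sqrt{\hat{\kappa}}$ with a non-constant $\hat{\kappa}$. So there are arbitrarily small round discs $D^{+}$ around the poles, with collars $A$, such that
\begin{equation}
\Delta ^{2}\neq 4,\qquad \Delta _{\lambda }\neq 0  \label{generic}
\end{equation}
on a closed neighbourhood of $A$. If $\mathcal{B}$ is small, the same holds for all $u^{p}$. The discs and $\mathcal{B}$ will not depend on $\delta $.

\textit{Step 2: a flat potential in each disc.} At a given pole, define $(\xi ^{p},y^{p})$ for $u^{p}$ by (\ref{liou}). We take $\sigma =1$ unless both the pole and the potential are real. By (L), $y^{0}$ is injective on some $\Omega _{4h}$. Put $W=y^{0}(\overline{\Omega }_{2h})$. For small $\mathcal{B}$, the map $y^{p}$ is injective on $\Omega _{3h}$ and $y^{p}(\Omega _{h})\subset W\subset y^{p}(\Omega _{3h})$. In these coordinates $u^{p}$ becomes
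\begin{equation*}
v^{p}=\sigma \xi ^{d}\Bigl(1+\sum_{j\geqslant 1}c_{j}(y,p)\xi ^{-j}\Bigr)^{2}.
\end{equation*}
For some $\xi _{1}$ the series converges uniformly for $|\xi |\geqslant \xi _{1}$, $y\in W$, $p\in \mathcal{B}$. We take the disc of Step 1 and $\mathcal{B}$ so small that $|\xi ^{p}|>\xi _{1}$ on the closed disc. By (\ref{liou}), the integrals $\oint c_{j}dy$ around the annulus $W$ vanish for $j<d$.

The annulus $W$ separates the two ends of the cylinder $\mathbb{C}/\mathbb{Z}$. By Runge's theorem in the variable $e^{2\pi iy}$, each $c_{j}$ is a uniform limit on $W$ of trigonometric polynomials. Truncate the series and replace its coefficients by such polynomials. Subtracting small constants keeps the above integrals equal to zero. A finite partition of unity on $\mathcal{B}$ makes the choice continuous in $p$.

We obtain a potential $\hat{v}^{p}$, as close to $v^{p}$ near the collar as we wish, that satisfies the hypotheses of Lemma 2 for \textit{every} $H$. Apply Lemma 2(a) on a strip containing $W$. Then glue by Lemma 3 on the $\xi $-sphere, with the single disc $D_{R}(1/2)$. The glued potential is holomorphic for $\xi _{1}\leqslant |\xi |<\infty $, flat at $\infty $, and has leading term $\sigma \xi ^{d}$. As $\nu \rightarrow \infty $, it tends to $\hat{v}^{p}$ uniformly for bounded $\xi $ and for $p\in \mathcal{B}$.

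Return to $(\lambda ,x)$. We have found potentials $u^{p,+}$, defined near $\overline{D^{+}}$ for $x\in \Omega _{h}$ and continuous in $p$. They have the same poles as $u^{p}$, with the same orders and leading coefficients, and they are flat at these poles. They satisfy $|u^{p,+}-u^{p}|\leqslant \delta $ on a fixed neighbourhood of $A$.

\textit{Step 3: the gluing map.} Let $\Psi $ and $\Psi ^{+}$ be the rows of fundamental solutions for $u^{p}$ and $u^{p,+}$, with the standard initial values at $x=0$. Define the monodromy matrices by $\Psi (x+1)=\Psi (x)\mathcal{T}$ and $\Psi ^{+}(x+1)=\Psi ^{+}(x)\mathcal{T}^{+}$. They differ by $O(\delta )$. By (\ref{generic}), the equation
\begin{equation*}
\mathrm{tr}\,\mathcal{T}^{+}(\lambda +\alpha )=\mathrm{tr}\,\mathcal{T}(\lambda )
\end{equation*}
has a unique small solution $\alpha (\lambda )=O(\delta )$ near $A$.

Let $U$ and $U^{+}$ be the traceless parts of $\mathcal{T}(\lambda )$ and $\mathcal{T}^{+}(\lambda +\alpha )$. Their squares are the same non-zero scalar matrix. Hence
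\begin{equation*}
\mathcal{C}=\frac{1}{2}(I+U^{-1}U^{+})=I+O(\delta )\quad \text{satisfies}\quad \mathcal{T}(\lambda )\,\mathcal{C}=\mathcal{C}\,\mathcal{T}^{+}(\lambda +\alpha ).
\end{equation*}
Define $\beta (\lambda ,x)$ by
\begin{equation*}
\det \begin{pmatrix} \Psi ^{+}(\lambda +\alpha ,x+\beta ) \\ \Psi (\lambda ,x)\,\mathcal{C} \end{pmatrix}=0.
\end{equation*}
The determinant is periodic in $x$, since a shift by $1$ multiplies both rows by the unimodular matrix $\mathcal{T}^{+}(\lambda +\alpha )$. At $\beta =0$ it is $O(\delta )$, and its $\beta $-derivative is $-1+O(\delta )$, because the Wronskian is $1$. So there is a unique small solution $\beta =O(\delta )$, holomorphic and periodic.

The ratio of two independent solutions of $\psi _{xx}=u\psi $ has Schwarzian derivative $-2u$. Since the two rows are proportional, $u^{p}=G^{\ast }u^{p,+}$ for $G=(\lambda +\alpha ,x+\beta )$.

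\textit{Step 4: gluing.} The collars are fixed and $G-\mathrm{id}=O(\delta )$, so Lemma 3 applies for small $\delta $. As in the proof of Theorem 1, the glued potential $\tilde{u}^{p}$ has the form (\ref{rat}) with the same $\gamma ,M,d_{k}$. Its poles and field variables are continuous in $p$ and within $O(\delta )$ of those of $u^{p}$. It is flat at all poles, hence multi-phase by Lemma 1.

In the real case we choose symmetric discs. In Step 2 we use real approximations at real poles and conjugate approximations at conjugate poles. Steps 3 and 4 preserve reality by uniqueness. $\square $

\medskip
The next lemma shows that a restriction on the leading coefficients is necessary.

\medskip
\textbf{Lemma 4}: \textit{For a multi-phase potential on an interval, each }$\rho _{k}$\textit{ vanishes either identically or nowhere.}

\textbf{Proof}: After dividing $\Phi $ by a power of $\lambda -\epsilon _{k}$, we may assume that the analytic function $\Phi (\epsilon _{k},x)$ is not identically zero. The coefficient of $(\lambda -\epsilon _{k})^{-d_{k}}$ in (\ref{base}) gives $\rho _{k}\Phi ^{2}(\epsilon _{k},x)=\mathrm{const}$. If the constant is zero, then $\rho _{k}\equiv 0$. Otherwise $\rho _{k}$ has no zeros. $\square $

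\medskip
\textbf{Corollary 1}: \textit{Fix }$\gamma ,M,d_{k}$\textit{ and real poles }$\epsilon _{k}$\textit{. A real smooth periodic potential lies in the }$C^{\infty }$\textit{ closure of the real periodic multi-phase potentials if and only if no }$\rho _{k}$\textit{ changes sign.}

\textbf{Proof}: Necessity follows from Lemma 4. Conversely, add small constants to the $\rho _{k}$ to remove their zeros, and apply Theorem 2. $\square $

\medskip
\textbf{Corollary 2}: \textit{Let }$u_{1}(x),u_{2}(x),...$\textit{ be arbitrary smooth periodic initial data for chain} (\ref{chain})\textit{. There is a sequence of periodic multi-phase potentials whose Laurent coefficients at }$\lambda =\infty $\textit{ converge to these functions, each in }$C^{\infty }$.

\textbf{Proof}: For $j\geqslant M$, the potential $\lambda ^{M}(1+u_{1}/\lambda +...+u_{j}/\lambda ^{j}+1/\lambda ^{j+1})$ has one finite pole, with leading coefficient $1$. Apply Theorem 2 and take a diagonal sequence as $j\rightarrow \infty $. $\square $

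\medskip
\textbf{Corollary 3}: \textit{Let the poles be arbitrary. A finite jet of the field variables at }$x=0$\textit{ belongs to a multi-phase potential if and only if, for every }$k$\textit{, the last function among }$w_{k,1},...,w_{k,d_{k}}$\textit{ with a non-zero jet (if there is one) has a non-zero value at }$x=0$\textit{. The potential can then be chosen periodic, and real if the jet is real. Moreover, a smooth potential with all }$\rho _{k}(0)\neq 0$\textit{ is a }$C^{\infty }$\textit{ limit of multi-phase potentials in a neighbourhood of }$x=0$.

\medskip
\textbf{Example}: For the Ito system, $u=\lambda +u_{1}+u_{2}/\lambda $. Every jet with $u_{2}(0)\neq 0$ is multi-phase. No jet with $u_{2}(0)=0$ and $u_{2,x}(0)\neq 0$ is multi-phase. The closure of the real periodic multi-phase data is $\{u_{2}\geqslant 0\}\cup \{u_{2}\leqslant 0\}$.

\medskip
\textbf{Proof}: For necessity, apply Lemma 4 with $d_{k}$ replaced by the true order of the pole.

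For sufficiency, set the trailing functions with zero jets equal to zero and lower the $d_{k}$ accordingly\footnote{The reduction map of \cite{BKM} requires $\Phi (\epsilon _{k},0)\neq 0$. Lemma 1 gives this at every remaining pole. If a pole disappears altogether, by (\ref{phi}) it is enough to have $\Theta (\epsilon _{k},0)\neq 0$. This holds if we use a short period $\ell $, since then $\Theta (\epsilon _{k},0)=\ell +O(\ell ^{3})$.}. Now all $\rho _{k}(0)\neq 0$. Using a cut-off function, extend the jet, or the given germ, to a smooth periodic potential with $|\rho _{k}(x)-\rho _{k}(0)|<|\rho _{k}(0)|$. Then $\mathrm{Re}\sqrt{\rho _{k}(x)/\rho _{k}(0)}>0$. So (L) holds, and Theorem 2 gives both claims. $\square $

\section{The Exceptional Case $M=0$}
\label{sec:zero}

Let $M=0$ and $K\geqslant 1$. Then $u=\gamma +u_{1}/\lambda +...$ with $u_{1}=\Sigma w_{k,1}$, and $\infty $ is not a pole. The function $a_{1}$ in (\ref{flow}) is the periodic solution of
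\begin{equation}
\frac{1}{2}a_{1,xx}-2\gamma a_{1}=u_{1}.  \label{ch}
\end{equation}
We assume that $\gamma \neq -\pi ^{2}l^{2}$ for all integers $l$. This is exactly the condition for (\ref{ch}) to be uniquely solvable. It holds for the Camassa--Holm chain of \cite{MP}, where $\gamma =1$.

Both theorems and all three corollaries remain true. The proofs change in four places.

1. In Lemma 1, the function $\Theta $ is holomorphic at $\lambda =\infty $ and equals the non-zero constant $\sinh \sqrt{\gamma }/\sqrt{\gamma }$ there. So (\ref{phi}) is again a monic polynomial, and the count of its degree is unchanged.

2. The point $\infty $ now lies in $D^{-}$, and $Z^{-}=\mathrm{id}+O(1/\lambda )$. Hence $\tilde{u}(\infty )=\gamma $ and $\tilde{a}=\lambda +O(1)$.

3. In the last step of Theorem 1, equation (\ref{flow}) at $\lambda =\infty $ shows that $\tilde{a}_{1}$ differs by a function $c_{0}(t)$ from the solution of (\ref{ch}) with right-hand side $\tilde{u}_{1}$. That solution is negligibly far from $a_{1}$, so $c_{0}$ is removed as before.

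4. In Step 1 of Theorem 2 we need $\Delta $ to be non-constant. First order perturbation theory gives
\begin{equation*}
\Delta =2\cosh \sqrt{\gamma }+\frac{\sinh \sqrt{\gamma }}{\lambda \sqrt{\gamma }}\int_{0}^{1}u_{1}dx+O(\lambda ^{-2}).
\end{equation*}
We make the integral non-zero at the start of the proof. To do so, add a small real multiple of $\prod_{i}\sin ^{2l}\pi (x-x_{i})$ to $w_{1,1}$, and in the real case also to its conjugate partner if it has one. Here $x_{i}$ are the interpolation points. For large $l$ the prescribed jets are unchanged.

Corollary 3 holds for every $\gamma \neq 0$, because there we are free to choose the period.

\medskip
\textbf{Example}: For the Camassa--Holm equation, $u=1+u_{1}/\lambda $. The multi-phase jets are exactly the zero jet and the jets with $u_{1}(0)\neq 0$, over both $\mathbb{R}$ and $\mathbb{C}$. This replaces the open sets of jets obtained in \cite{QS} by a complete description.

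\section{Conclusion}
\label{sec:final}

The multi-phase solutions constructed in \cite{MP} are dense among the periodic initial data of every dispersive chain, and rational functions $S(\lambda )$ already suffice for this. Corollary 3 solves Problem 42 of \cite{problems}. Theorem 2 answers the approximation question in Problem 43 locally for all BKM systems, and globally under condition (L). For real poles, Corollary 1 shows that the answer is sharp. Theorem 1 adds exponential convergence of the dynamics (\ref{flow}), which corresponds to BKM systems of types III and IV.

Three questions are left open. We do not know whether the injectivity in (L) is necessary at non-real poles. We do not know whether the poles in Theorem 1 can be kept fixed when $K\geqslant 2$. Finally, we have not proved an analogue of Theorem 1 for solutions that are only smooth.

\begin{thebibliography}{99}

\bibitem{AF} M. Antonowicz, A.P. Fordy, Coupled KdV equations with multi-Hamiltonian structures, Physica D \textbf{28} (1987).

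\bibitem{BKM} A.V. Bolsinov, A.Yu. Konyaev, V.S. Matveev, Finite-dimensional reductions and finite-gap type solutions of multicomponent integrable PDEs, arXiv:2410.00895.

\bibitem{problems} A.V. Bolsinov, A.Yu. Konyaev, V.S. Matveev, Research problems on relations of Integrable Systems, Liouville Foliations, and Nijenhuis Geometry, arXiv:2611.39065.

\bibitem{Dubrovin} B.A. Dubrovin, Periodic problems for the Korteweg--de Vries equation in the class of finite band potentials, Funct. Anal. Appl. \textbf{9} (1975).

\bibitem{Dun} M. Dunajski, A class of Einstein--Weyl spaces associated to an integrable system of hydrodynamic type, J. Geom. Phys. \textbf{51} (2004).

\bibitem{KK} S. Klein, M. Kilian, On closed finite gap curves in spaceforms I, SIGMA \textbf{16} (2020) 011.

\bibitem{LP} V.F. Lazutkin, T.F. Pankratova, Normal forms and versal deformations for Hill's equation, Funct. Anal. Appl. \textbf{9} (1975).

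\bibitem{MS} S.V. Manakov, P.M. Santini, A hierarchy of integrable partial differential equations in 2+1 dimensions associated with one-parameter families of one-dimensional vector fields, Theor. Math. Phys. \textbf{152} (2007).

\bibitem{MO} V.A. Marchenko, I.V. Ostrovskii, A characterization of the spectrum of Hill's operator, Mat. Sbornik \textbf{97} (1975).

\bibitem{MAS} L. Mart\'{\i}nez Alonso, A.B. Shabat, Energy-dependent potentials revisited: a universal hierarchy of hydrodynamic type, arXiv:nlin/0202008.

\bibitem{MP} M. Marvan, M.V. Pavlov, Integrable dispersive chains and their multi-phase solutions, arXiv:1802.10154.

\bibitem{Nei} A.I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. \textbf{48} (1984).

\bibitem{Novikov} S.P. Novikov, The periodic problem for the Korteweg--de Vries equation, Funct. Anal. Appl. \textbf{8} (1974).

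\bibitem{energy} M.V. Pavlov, Integrable dispersive chains and energy dependent Schr\"{o}dinger operator, arXiv:1402.3836.

\bibitem{QS} M. Quaschner, W. Steneker, Jet-density of finite-gap solutions for classes of BKM systems, arXiv:2604.16233.

\bibitem{SBM} B.M. Szablikowski, M. B\l aszak, K. Marciniak, Stationary coupled KdV systems and their St\"{a}ckel representations, Stud. Appl. Math. (2024).

\end{thebibliography}

\end{document}
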